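\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\gam{\gamma}
\newcommand\Gam{\Gamma}
\newcommand\del{\delta}
\newcommand\sig{\sigma}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\1{\mathbf{1}}
\newcommand\pal{\pi_{\alpha}}
\newcommand\pbe{\pi_{\beta}}
\newcommand{\av}[1]{\langle #1 \rangle}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Tiling with two arithmetic progressions]
{A short proof of the sharp support bounds for tilings
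with two arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Etkind and Lev determined how small the support of a measurable
function on $\R$ can be, if the function tiles with both $\al\Z$ and
$\be\Z$ at prescribed levels. We give a short, elementary proof of
their theorem, including the cases where the infimum is not attained.
The lower bounds come from counting the vertices and edges of a finite
graph and averaging. The matching examples come from Euclid's algorithm.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
A measurable function $f:\R\to\C$ is said to \emph{tile at level $w$}
with a countable set $\Lambda\subset\R$ if, for almost every $x$, the
series $\sum_{\lambda\in\Lambda}f(x-\lambda)$ is absolutely convergent
and has sum $w$. Background on this notion can be found in \cite{KL21}.

Fix $\al,\be>0$ and $p,q\in\C$. Our subject is the functions that tile
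with $\al\Z$ at level $p$ and also with $\be\Z$ at level $q$:
\begin{equation}
\label{eq:tile}
\sum_{k\in\Z}f(x-k\al)=p,\qquad
\sum_{k\in\Z}f(x-k\be)=q\qquad\text{a.e.}
\end{equation}
Absolute convergence a.e.\ is part of this condition, but $f$ need not
be integrable. We write $\supp f=\{x: f(x)\neq0\}$, without taking the
closure.

\subsection{}
Kolountzakis and Papageorgiou \cite{KP22} asked how small the measure
of $\supp f$ can be. For nonnegative $f$, positive levels and $\al<\be$,
they obtained the lower bound $\lceil\be/\al\rceil\al$. The question was
settled for all $\al,\be,p,q$ by Etkind and Lev \cite{EL23}, whose results
are recalled in Section~\ref{sec:results}.

The hardest part of their theorem is the lower bound for irrational
$\al/\be$. Its proof in \cite[Section 7]{EL23}, the only one we know of,
regards $\supp f$ as the edge set of a measurable graph on two circles.
Leaves are removed from this graph in infinitely many rounds, the limit
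graph is studied, and a mass is carried along the removed leaves in order
to estimate the measure occupied by finite trees. A further analysis of
this process rules out equality.

\subsection{}
The aim of this paper is to show that a finite count is enough. We put
the vertices of the graph on translates of $\al\Z$ and $\be\Z$, and look
only at those lying in a long interval. A finite graph with $V$ vertices
and $E$ edges has at least $V-E$ components, while the tiling condition
prevents components from being small. Averaging over the translates gives
the lower bound, and one more count shows that it is strict. There is no
iteration, and only numbers of vertices and edges get integrated, so the
measurability of components never comes up.

The constructions become simpler too. One application of Euclid's
algorithm gives an explicit step function with arbitrary levels, and two
applications give the nearly extremal examples for integer levels.

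\subsection{}
Our proofs quote no earlier result on tilings or graphs, but they borrow
several ideas. The weighted bipartite graph of a tile, and the relation
between the two sides of a finite component, are from \cite{EL23}; the
corresponding infinite matrices appear also in \cite{Spe26}. The count of
components is the one used for finite arrays in \cite[Theorem 3.1]{EL22}.
Two progressions are compared inside a long interval in
\cite[Section 3]{KP22}, to rule out bounded common fundamental domains.
Averaging over a large box whose exterior is collapsed to a point is a
standard device for random spanning forests, see \cite{BLPS01}, and the
non-strict lower bound is close in spirit to Levitt's bound for the cost
of an equivalence relation \cite{Lev95}. Euclid's algorithm was used to
build finite arrays of minimal support in \cite{Lou23} and \cite{EL22}.

What we add is the reduction of the lower bound to the finite count, the
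inequality \eqref{eq:strict} that yields strictness, and the use of the
non-terminating algorithm to construct tiles.


\section{Results}
\label{sec:results}

All the statements in this section are due to Etkind and Lev. Together
they cover Theorems 2.1--2.3, Corollary 2.4 and Theorems 2.5--2.10 of
\cite{EL23} (in the numbering of the arXiv version).

\subsection{}
Call the vector $(p,q)$ \emph{arithmetic} if it is a complex multiple of
a vector with nonnegative integer coordinates. If it is arithmetic and
nonzero, then multiplying $f$ by a constant reduces us to the case where
$p,q$ are coprime nonnegative integers; the pairs $(1,0)$ and $(0,1)$ are
included. In that case we put
\begin{equation}
\label{eq:sigma}
\sig=\min\Big\{\frac{\al}{q},\frac{\be}{p}\Big\},
\end{equation}
where a fraction with zero denominator is read as $+\infty$. The main
theorem is the following.

\begin{thm}
\label{thm:main}
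Suppose that $\al/\be$ is irrational.
\begin{enumerate}[\rm(i)]
\item For all $p,q\in\C$, some $f$ satisfying \eqref{eq:tile} has
$\mes(\supp f)\leq\al+\be$.
\item If $(p,q)$ is not arithmetic, then every $f$ satisfying
\eqref{eq:tile} has $\mes(\supp f)\geq\al+\be$.
\item If $p,q$ are coprime nonnegative integers and $\eps>0$, then some
$f$ satisfying \eqref{eq:tile} has $\mes(\supp f)<\al+\be-\sig+\eps$.
\item If $p,q$ are coprime nonnegative integers, then every $f$
satisfying \eqref{eq:tile} has $\mes(\supp f)>\al+\be-\sig$.
\end{enumerate}
\end{thm}

For $(p,q)=(1,0)$ we have $\al+\be-\sig=\al$, so this case, which is
treated separately in \cite{EL23}, is contained in (iii) and (iv).

The freedom in the choice of levels is lost when the support is bounded.

\begin{thm}
\label{thm:bounded}
If a function with bounded support satisfies \eqref{eq:tile}, then
$p\al=q\be$.
\end{thm}

The same relation holds when $f$ is nonnegative or integrable, as one
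sees by integrating each equation in \eqref{eq:tile} over its period.
For irrational $\al/\be$, a nonzero vector with $p\al=q\be$ is not
arithmetic. Theorem~\ref{thm:main}(ii) therefore gives:

\begin{cor}
Let $\al/\be$ be irrational, and let $f$ satisfy \eqref{eq:tile} with
$(p,q)\neq(0,0)$. If $f$ is nonnegative, integrable or boundedly
supported, then $p\al=q\be$ and $\mes(\supp f)\geq\al+\be$.
\end{cor}

\subsection{}
When $\al/\be$ is rational, a dilation turns $\al$ and $\be$ into integers.

\begin{thm}
\label{thm:rational}
Let $\al=n$ and $\be=m$ be positive integers, and let $g=\gcd(n,m)$.
\begin{enumerate}[\rm(i)]
\item If $f$ satisfies \eqref{eq:tile}, then $pn=qm$.
\item If in addition $(p,q)\neq(0,0)$, then $\mes(\supp f)\geq n+m-g$.
\item For $(p,q)=(m,n)$, condition \eqref{eq:tile} is satisfied by a
nonnegative function whose support is an interval of length $n+m-g$.
\end{enumerate}
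\end{thm}

\subsection{}
Section~\ref{sec:prelim} sets up the notation. The examples required in
Theorem~\ref{thm:main} are built in Section~\ref{sec:euclid}, and
Theorem~\ref{thm:bounded} is proved in Section~\ref{sec:bounded}.
Section~\ref{sec:lower}, which relies on Section~\ref{sec:prelim} alone,
contains the lower bounds for rational and irrational $\al/\be$ at once.
Theorem~\ref{thm:rational} is deduced in Section~\ref{sec:rational}.
We do not revisit the continuous tiles of \cite[Section 6]{EL23}, which
answer a different question.


\section{Preliminaries and notation}
\label{sec:prelim}

\subsection{}
For a function $h$ on $\R$ put $\pal h(x)=\sum_{k\in\Z}h(x-k\al)$, and
define $\pbe h$ likewise. Thus \eqref{eq:tile} says that $\pal f=p$ and
$\pbe f=q$ a.e. Translating $h$ by an element of $\al\Z$ does not change
$\pal h$, and $\pal\1_J=1$ a.e.\ for an interval $J$ of length $\al$.
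We denote the countable group $\al\Z+\be\Z$ by $\Gam$. It is dense in $\R$
when $\al/\be$ is irrational.

\subsection{}
Let $f$ satisfy \eqref{eq:tile}. After setting $f$ to zero on a null set
we may assume that it is a Borel function. Write $\Om=\supp f$. Given
$(u,v)\in\R^2$, let
\[
A=u+\be\Z,\qquad B=v+\al\Z.
\]
We form a bipartite graph $G$ on the disjoint union of $A$ and $B$ by
joining $a\in A$ to $b\in B$ whenever $a-b\in\Om$, and we give this edge
the weight $f(a-b)$. For almost every $(u,v)$,
\begin{equation}
\label{eq:sums}
\sum_{b\in B}f(a-b)=p\quad(a\in A),\qquad
\sum_{a\in A}f(a-b)=q\quad(b\in B).
\end{equation}
Indeed, these sums are values of $\pal f$ and $\pbe f$ at points of
$u-v+\Gam$. So it is enough that $u-v\notin\mathcal N+\Gam$, where
$\mathcal N$ is the null set on which \eqref{eq:tile} fails.

\subsection{}
Let $Q=[0,\be)\times[0,\al)$. For a quantity $X$ depending on $(u,v)$,
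write
\[
\av{X}=\iint_Q X\,du\,dv.
\]
The translates of $Q$ by $\be\Z\times\al\Z$ partition the plane, so for
every Borel set $W\subset\R^2$,
\begin{equation}
\label{eq:area}
\big\langle\,\#\big(W\cap(A\times B)\big)\big\rangle
=\operatorname{area}(W).
\end{equation}

Throughout, $I$ is the interval $[0,L)$, where $L$ will tend to infinity.
Let $N_A$ and $N_B$ be the numbers of points of $A$ and of $B$ in $I$.
Since $\int_0^\be N_A\,du=\int_0^\al N_B\,dv=L$, we have
\begin{equation}
\label{eq:vertices}
\av{N_A}=\al L,\qquad \av{N_B}=\be L.
\end{equation}


\section{Incommensurable progressions:
Constructing tiles by Euclid's algorithm}
\label{sec:euclid}

Here we prove parts (i) and (iii) of Theorem~\ref{thm:main}. The ratio
$\al/\be$ is assumed irrational.

\subsection{}
Let $s,t$ be nonnegative elements of $\Gam$, and let $p,q\in\C$. We say
that $f$ \emph{solves the problem} $(s,t,p,q)$ if
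\[
\pal f=p\,\pal\1_{[0,s)},\qquad \pbe f=q\,\pbe\1_{[0,t)}\qquad\text{a.e.},
\]
with absolutely convergent series. Condition \eqref{eq:tile} is the problem
$(\al,\be,p,q)$.

\begin{lem}
\label{lem:euclid}
Let $s,t,\gam$ be positive elements of $\Gam$.
\begin{enumerate}[\rm(i)]
\item If $s/t$ is irrational and $p,q\in\C$, then the problem $(s,t,p,q)$
has a solution with $\mes(\supp f)\leq s+t$.
\item If $p,q$ are coprime nonnegative integers, then the problem
$(q\gam,p\gam,p,q)$ has a solution with $\mes(\supp f)\leq(p+q-1)\gam$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts rest on one reduction step. Suppose that $s\geq t>0$, and write
$s-t=k\al+l\be$ with $k,l\in\Z$. The interval
\[
K=[0,t)+l\be=[s-t,s)-k\al
\]
has length $t$, and the function $h=p\1_K$ satisfies
\[
\pal h=p\,\pal\1_{[s-t,s)},\qquad \pbe h=p\,\pbe\1_{[0,t)}.
\]
Subtracting $h$ from the unknown function thus turns the problem
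$(s,t,p,q)$ into $(s-t,t,p,q-p)$. If $t>s>0$, then by symmetry a multiple
of the indicator of an interval of length $s$ turns it into
$(s,t-s,p-q,q)$. In both cases the interval used has length $\min\{s,t\}$,
which is the amount by which $s+t$ drops.

Part (ii) follows by induction on $p+q$. If $p+q=1$, then $f=0$ is a
solution. Otherwise $p,q>0$, and the step leads to a problem of the same
form with the coprime pair $(p,q-p)$ or $(p-q,q)$ in place of $(p,q)$.

In part (i) the ratio stays irrational, so the step can be repeated
forever. Starting from $(s_0,t_0,p_0,q_0)=(s,t,p,q)$, we obtain problems
$(s_j,t_j,p_j,q_j)$ and functions $h_j$ supported on intervals $K_j$, with
$\sum_j\mes K_j\leq s+t$. In particular $\min\{s_j,t_j\}\to0$. In fact both
$s_j$ and $t_j$ tend to $0$: if one of these nonincreasing sequences had a
positive limit, it would eventually be the larger of the two, and the other
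would then stay constant.

The function $\sum_j\pal\1_{K_j}$ has integral at most $s+t$ over a period.
Hence almost every progression $x+\al\Z$ meets only finitely many $K_j$.
It follows that the series defining $f=\sum_jh_j$ and $\pal f$ have only
finitely many nonzero terms a.e., and
\[
\pal f=\lim_{j\to\infty}\pal(h_0+\dots+h_{j-1})
=\lim_{j\to\infty}\big(p\,\pal\1_{[0,s)}-p_j\,\pal\1_{[0,s_j)}\big)
\quad\text{a.e.}
\]
At any point outside $\al\Z$ the last term vanishes for all large $j$,
because $s_j\to0$. So $\pal f=p\,\pal\1_{[0,s)}$ a.e. The same argument
applies to $\pbe f$, and $\mes(\supp f)\leq\sum_j\mes K_j\leq s+t$.
\end{proof}

\subsection{}
Theorem~\ref{thm:main}(i) is the case $(s,t)=(\al,\be)$ of
Lemma~\ref{lem:euclid}(i). For part (iii) we follow the plan of
\cite{EL23}, covering a piece of each period by a finite array and the
rest by an infinite construction.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(iii)}]
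As $2\Gam$ is dense, there is a positive $\gam=2k\al+2l\be$, $k,l\in\Z$,
with $\sig-\eps<\gam<\sig$. Then
\[
s=\al-q\gam,\qquad t=\be-p\gam
\]
are positive elements of $\Gam$. The integer matrix expressing $s,t$ in
terms of $\al,\be$ has the odd determinant $1-2kq-2lp$, so $s/t$ is
irrational. Take solutions $f_1$ of $(s,t,p,q)$ and $f_2$ of
$(q\gam,p\gam,p,q)$ from Lemma~\ref{lem:euclid}, and put
$f(x)=f_1(x)+f_2(-x)$. Then, almost everywhere,
\[
\pal f=p\,\pal\1_{[-q\gam,s)}=p,\qquad
\pbe f=q\,\pbe\1_{[-p\gam,t)}=q,
\]
since the two intervals have lengths $\al$ and $\be$. Finally,
\[
\mes(\supp f)\leq s+t+(p+q-1)\gam=\al+\be-\gam<\al+\be-\sig+\eps.
\qedhere
\]
\end{proof}


\section{Simultaneous tiles with bounded support}
\label{sec:bounded}

In \cite{EL23}, Theorem~\ref{thm:bounded} is derived from a theorem of
Anosov \cite{Ano73} on the cohomological equation. With the graph $G$ at
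hand one can argue directly.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $Z(u,v)$ be the sum of $|f(a-b)|$ over all the edges of $G$ having
exactly one negative endpoint. There are finitely many such edges, as $\Om$
is bounded. So $Z$ is a finite measurable function, periodic with respect
to $\be\Z\times\al\Z$. Choose $C$ such that $Z\leq C$ on a subset of $Q$
with more than half its area. Then for each $L$ there is a point $(u,v)$
at which \eqref{eq:sums} holds and
\[
Z(u,v)\leq C,\qquad Z(u-L,v-L)\leq C.
\]
Note that $Z(u-L,v-L)$ is the sum of $|f(a-b)|$ over the edges of $G$
having exactly one endpoint less than $L$.

By \eqref{eq:sums}, the edges with $a\in I$ have total weight $pN_A$, and
those with $b\in I$ have total weight $qN_B$. Only edges with exactly one
endpoint in $I$ contribute to the difference, so $|pN_A-qN_B|\leq2C$.
But $|N_A-L/\be|\leq1$ and $|N_B-L/\al|\leq1$. Dividing by $L$ and letting
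$L\to\infty$ we get $p/\be=q/\al$.
\end{proof}


\section{Arbitrary progressions:
Lower bounds for the measure of the support}
\label{sec:lower}

In this section $\al,\be$ are any two positive numbers.

\begin{thm}
\label{thm:lower}
Let $f$ satisfy \eqref{eq:tile}.
\begin{enumerate}[\rm(i)]
\item If $(p,q)$ is not arithmetic, then $\mes(\supp f)\geq\al+\be$.
\item If $p,q$ are coprime nonnegative integers, then
$\mes(\supp f)\geq\al+\be-\sig$.
\item The inequality in {\rm(ii)} is strict when $p\al\neq q\be$.
\end{enumerate}
\end{thm}

This contains parts (ii) and (iv) of Theorem~\ref{thm:main}, because the
condition in (iii) is automatic for irrational $\al/\be$.

\subsection{Counting in an interval}
We may assume that $\Om=\supp f$ has finite measure. Let $E$ be the number
of edges of $G$ with at least one endpoint in $I$, and put
\[
\del=\al+\be-\mes\Om,\qquad \chi=N_A+N_B-E.
\]

\begin{lem}
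\label{lem:mean}
$\av{\chi}/L\to\del$ as $L\to\infty$.
\end{lem}

\begin{proof}
An edge $(a,b)$ with $a-b=x$ has an endpoint in $I$ precisely when
$b\in I\cup(I-x)$, and this set has measure $L+\min\{L,|x|\}$. By
\eqref{eq:area},
\[
\frac{\av{E}}{L}=\int_\Om\Big(1+\min\Big\{1,\frac{|x|}{L}\Big\}\Big)\,dx,
\]
which tends to $\mes\Om$ by dominated convergence. Now use
\eqref{eq:vertices}.
\end{proof}

From now on we consider only points $(u,v)$ at which \eqref{eq:sums} holds
and $E$ is finite. This excludes a null set. Call a connected component
of $G$ \emph{inner} if all its vertices lie in $I$.

\begin{lem}
\label{lem:inner}
There are at least $\chi$ inner components. If an inner component has $i$
vertices in $A$ and $j$ vertices in $B$, then $ip=jq$.
\end{lem}

\begin{proof}
Merge all the vertices outside $I$ into one new vertex, discarding the
edges between them. The resulting multigraph has $N_A+N_B+1$ vertices and
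$E$ edges. Inserting an edge joins at most two components into one, so
there are at least $\chi+1$ components. Apart from the one containing the
new vertex, these are the inner components of $G$.

By \eqref{eq:sums}, both $ip$ and $jq$ equal the total weight of the edges
in the component.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(i) and (ii)}
A relation $ip=jq$ with $(i,j)\neq(0,0)$ makes $(p,q)$ a multiple of
$(j,i)$. So if $(p,q)$ is not arithmetic, then there are no inner
components. Hence $\chi\leq0$, and Lemma~\ref{lem:mean} gives $\del\leq0$.
This is (i).

Now let $p,q$ be coprime nonnegative integers. Exchanging $(\al,p)$ with
$(\be,q)$ if necessary, we assume that $p\al\leq q\be$. Then $q>0$ and
$\sig=\al/q$. By coprimality, the pair $(i,j)$ of each inner component is a
positive integer multiple of $(q,p)$. So the inner components together
contain $kq$ vertices of $A$ and $kp$ vertices of $B$, where
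\begin{equation}
\label{eq:k}
\chi\leq k\leq N_A/q.
\end{equation}
Integrating the inequality $\chi\leq N_A/q$ over $Q$, dividing by $L$ and
letting $L\to\infty$, we obtain $\del\leq\al/q$. This is (ii).
\qed

\subsection{Proof of Theorem~\ref{thm:lower}(iii)}
We keep this notation, and now have $p\al<q\be$. The idea is that the inner
components must miss a fixed proportion of $B$, and the missed vertices
need neighbors in $A$.

Fix $R$ so large that
\begin{equation}
\label{eq:tail}
\tau:=\mes\{x\in\Om:|x|>R\}<\be-\frac{p}{q}\,\al.
\end{equation}
Let $E'$ be the number of edges $(a,b)$ with $b\in I$ for which
$|a-b|>R$ or $a\notin I$. For a given difference $x=a-b\in\Om$, the points
$b$ that qualify form a set of measure $L$ if $|x|>R$, and of measure at
most $R$ otherwise. Hence by \eqref{eq:area},
\begin{equation}
\label{eq:long}
\av{E'}\leq\tau L+R\mes\Om.
\end{equation}

Call a vertex in $I$ \emph{spare} if its component is not inner. There are
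$N_A-kq$ spare vertices in $A$, and $N_B-kp$ in $B$. Since $q\neq0$, each
spare $b\in B$ lies on some edge $(a,b)$. Either this edge is counted in
$E'$, or else $a$ is a spare vertex with $|a-b|\leq R$. At most
$D=1+2R/\al$ points of $B$ are within distance $R$ of any given $a$.
Therefore $N_B-kp\leq D(N_A-kq)+E'$, and by \eqref{eq:k},
\begin{equation}
\label{eq:strict}
N_B-\frac{p}{q}\,N_A\leq D(N_A-q\chi)+E'.
\end{equation}
Integrate over $Q$, divide by $L$ and let $L\to\infty$. By
\eqref{eq:vertices}, \eqref{eq:long} and Lemma~\ref{lem:mean},
\[
\be-\frac{p}{q}\,\al\leq D(\al-q\del)+\tau.
\]
In view of \eqref{eq:tail} this forces $\al-q\del>0$, that is,
$\del<\sig$.
\qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.


\section{Commensurable progressions}
\label{sec:rational}

Part (ii) of Theorem~\ref{thm:rational} is a special case of
Theorem~\ref{thm:lower}. For the two remaining parts we give the
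arguments of \cite{EL23} in condensed form.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
(i) Choose $x$ such that \eqref{eq:tile} holds, with absolute convergence,
at every point of $x+\Z$. Splitting $\sum_{k\in\Z}f(x+k)$ into residue
classes modulo $n$ shows that this series converges absolutely and has sum
$np$. Splitting it modulo $m$ gives the sum $mq$.

(ii) By (i) we may multiply $f$ by a nonzero constant so that
$(p,q)=(m/g,n/g)$. These levels are coprime and $\sig=g$, so
Theorem~\ref{thm:lower}(ii) applies.

(iii) Let
\[
f=g\sum_{0\leq k<m/g}\ \sum_{0\leq l<n/g}\1_{[0,g)+(k+l)g}.
\]
This function is nonnegative, and its support is $[0,n+m-g)$. For each of
the $m/g$ values of $k$, the sum over $l$ is the indicator of an interval
of length $n$. Hence $\pi_nf=m$, and by symmetry $\pi_mf=n$.
\end{proof}


\end{document}
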